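\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Meridional rank three and graph manifolds]{Links of meridional rank three covered by graph manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boileau, Jang and Weidmann: a link of meridional rank 3 has bridge number 3 if its 2-fold branched cover is a graph manifold. The proof locates the three generating meridians in a tree on which the $\pi$-orbifold group acts. It needs neither the structure theory of 2-generated 3-manifold groups nor the classification of toroidal manifolds of Heegaard genus two.
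\end{abstract}

\maketitle

\section{Introduction}

The \emph{bridge number} $b(L)$ of a link $L\subset S^3$ is the least $n$ such that some 2-sphere divides $(S^3,L)$ into two trivial $n$-string tangles. Equivalently, it is the least number of local maxima of the height function on a link isotopic to $L$. The \emph{meridional rank} $w(L)$ is the least size of a generating set of $\pi_1(S^3\setminus L)$ consisting of meridians, where any conjugate of a meridian counts as one. One meridian for each maximum is enough, so $w(L)\le b(L)$. The following question is due to Cappell and Shaneson \cite[Problem 1.11]{Kir}.

\begin{question}
Is $w(L)=b(L)$ for every link $L$?
\end{question}

The answer is yes when $w(L)\le 2$ \cite{BZm}, for generalized Montesinos links \cite{BZi}, for torus links \cite{RZ}, for knots with graph manifold exterior \cite{BDJW}, and for several families of arborescent links \cite{BBK,BBKM}. Our aim is a new proof of the main theorem of \cite{BJW}.

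\begin{theorem}[Boileau--Jang--Weidmann]\label{main}
Let $L\subset S^3$ be a link whose 2-fold branched cover $M$ is a graph manifold. If $w(L)=3$, then $b(L)=3$.
\end{theorem}

As observed in \cite{BJW}, this and the case $w(L)\le2$ give the following.

\begin{corollary}
A 4-bridge link whose 2-fold branched cover is a graph manifold has meridional rank $4$.
\end{corollary}

The proof in \cite{BJW} takes place in $M$. It uses \cite{BW08} to see that $M$ has Heegaard genus two. It then goes through the lists of \cite{Kob}, \cite{BW05} and \cite{Jan}, identifying the covering involution in each case, and it excludes one case by a separate theorem on satellite knots. We use none of these results.

We work instead in the orbifold $\mathcal O=(S^3,L)$ with cone angle $\pi$ along $L$. Its fundamental group $\G(L)$, the \emph{$\pi$-orbifold group}, is obtained from the link group by killing the squares of the meridians. The substance of Theorem \ref{main} lies in the next statement.

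\begin{theorem}\label{toroidal}
Let $L$ be a prime non-split link whose 2-fold branched cover is a graph manifold but not a Seifert manifold. If $\G(L)$ is generated by three meridians, then $b(L)\le3$.
\end{theorem}

Working in $\mathcal O$ has three advantages. The generators are involutions, so they have fixed points in the JSJ tree. All splitting surfaces separate. Finally, the base groups that matter are Coxeter groups, in which generators can be counted by linear algebra.

Besides the standard theory of Seifert fibered orbifolds, the equivariant loop, sphere and JSJ theorems, we quote the following results. All three are also used in \cite{BJW}. The last two serve only when $M$ is Seifert fibered.

\begin{itemize}
\item[(A)] If $\G(L)$ is generated by at most two involutions, then $b(L)\le2$ \cite[\S3]{BZm}.
\item[(B)] If $L$ is prime and non-split and $M$ is Seifert fibered, then $L$ is a generalized Montesinos link or a union of fibers of a Seifert fibration of $S^3$ \cite{BP,Dun,BM}.
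\item[(C)] Generalized Montesinos links satisfy $w=b$ \cite{BZi}. The torus link of type $(p,q)$ with $1\le p\le q$ has $w=p$ \cite{RZ}.
\end{itemize}

Several ideas come from earlier work. Lemma \ref{pingpong} and its use are a special case of the Nielsen method on trees \cite{KW,W}, which \cite{BJW} applies to link groups. Proposition \ref{position}, the computation of $A\cap\G_e$ in Section \ref{caseI}, and the Claim in Section \ref{caseII} have counterparts for generating pairs of manifold groups in \cite{BW05}. Lower bounds from Coxeter quotients are developed in \cite{BBK}. The links in Lemma \ref{bridges}\,(1) and (2) are the families of \cite{Jan}. We prove everything of this kind that we need.

Section \ref{pairs} fixes notation for tangles and exhibits the 3-bridge links that will occur. Section \ref{tree} shows that three generating meridians can be moved into one of three positions. Section \ref{cases} treats these positions and proves Theorem \ref{toroidal}. Section \ref{final} deduces Theorem \ref{main}.

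\section{Montesinos tangles and 3-bridge links}\label{pairs}

Tangles have four ends, may contain closed components, and are regarded as orbifolds with cone angle $\pi$. We write $X+X'$ for the horizontal sum, $X*X'$ for the vertical sum, and $N(X)$ for the numerator closure. The intersection number $\Delta(h,h')$ of two slopes on a Conway sphere is measured in the torus that double covers it. If $h$ is a slope on a boundary sphere of $X$, then $X(h)$ is obtained by gluing in a trivial tangle whose strings are separated by a disk of slope $h$. On fundamental groups this kills $h$.

We recall the description of Seifert fibered tangles \cite{BS85,BS,Dun}. The \emph{ring tangle} consists of two horizontal strings encircled by a vertical ring.

\begin{itemize}
\item[(M1)] A Seifert fibered tangle is a horizontal sum of rational tangles of finite slopes and ring tangles, the fiber being the vertical circle. Its base is a disk bounded by one ordinary arc and one mirror arc. A summand of slope $\beta/\alpha$ with $\alpha\ge2$ gives a corner of order $\alpha$, and a ring gives a cone point of order $2$. The boundary is compressible exactly when there is no cone point and at most one corner.

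\item[(M2)] The base group is generated by reflections exactly when there is no cone point. If the corners have orders $\alpha_1,\dots,\alpha_k$ with $k\ge2$, it is then the Coxeter group
\[
\langle s_0,\dots,s_k\mid s_i^2,\ (s_{i-1}s_i)^{\alpha_i}\rangle .
\]
Meridians map to reflections, and the boundary group modulo the fiber is $\langle s_0,s_k\rangle$. Setting $s_0=s_k$ gives the group of a closed polygon with $k$ corners. For $k\ge3$ this is a Coxeter group of rank $k$.

\item[(M3)] A fibration of $X$ extends over $X(h)$ if $h$ meets the fiber $\Delta\geq1$ times. A boundary arc of the base is then replaced by a corner of order $\Delta$, or by no corner if $\Delta=1$.

\item[(M4)] The only Seifert fibered tangle with Euclidean base is the ring tangle. It has a second fibration, as a sum of rational tangles of slopes $1/2$ and $-1/2$. The second fiber meets the first one once, and it bounds the disk that separates the two strings after the ring is deleted.
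\end{itemize}

\begin{lemma}\label{coxeter}
Let $W$ be a Coxeter group of rank $n$.
\begin{enumerate}
\item $W$ is not generated by fewer than $n$ reflections.
\item Suppose that $n=3$ and $W=\langle r,P\rangle$, where $r$ is a reflection and $P$ is generated by two of the Coxeter generators. Then $\langle r,r'\rangle\cap P=\langle r'\rangle$ for every reflection $r'\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the geometric representation of $W$, which is faithful of dimension $n$ \cite[Ch.~5]{Hum}. For $A\le W$ put $V_A=\sum_{a\in A}(a-1)V$. It suffices to sum over generators of $A$. Distinct reflections contribute distinct lines, and $V_W=V$. This gives (1). If (2) failed, $\langle r,r'\rangle$ would contain two distinct reflections of $P$. Then $V_{\langle r,r'\rangle}$ would contain the plane $V_P$ as well as $V_{\langle r\rangle}$, so it would equal $V$. But its dimension is at most $2$.
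\end{proof}

\begin{lemma}\label{bridges}
Let the $R_i$ denote rational tangles. In each of the following cases $b(L)\le3$.
\begin{enumerate}
\item $L=N(R_1*R_2+R+R_3*R_4)$, where $R$ has slope $1/n$ for a nonzero integer $n$.
\item $L$ is the union of $R_1+R_2+R_3$, with fiber $h$, and a fibered tangle $X$ with no cone point and two corners, one of order $2$. The fiber of $X$ meets $h$ once, and $X(h)$ is the unknot.
\item $L$ arises from a 2-bridge link $K\cup J$ by replacing the component $J$ with a link in its tubular neighborhood which two meridian disks cut into two trivial 2-string tangles.
\end{enumerate}
\end{lemma}

The links in (1) with $n=\pm1$ are those obtained by gluing two sums of two rational tangles so that the fibers meet once.

\begin{proof}
A rational tangle arises from a crossingless one by braiding any prescribed three of its ends. So, with its ends fixed, it can be arranged to have no maximum if at least three ends point upward, one maximum if one end does, and two if none does.

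(1) In the standard diagram, place $R_1$ and $R_3$ on top, the vertical 2-braid $R$ in the middle, and $R_2$ and $R_4$ at the bottom. The upper closing arc has one maximum. Each of $R_1,R_3$ has one upward end, and each of $R_2,R_4$ has three. There are three maxima in all.

(2) Regard the ball $R_1+R_2+R_3$ as a regular neighborhood of an arc $t_0$ with meridian $h$, namely the core of the filling $X(h)$. The ends of $t_0$ divide the unknot $X(h)$ into arcs $t_1$ and $t_2$. We recover $L$ from the graph $t_0\cup t_1\cup t_2$ by doubling $t_0$, inserting $R_2$ in its middle, and inserting $R_1$ and $R_3$ at the two vertices.

Pass to the double cover $S^3$ branched along $t_1\cup t_2$. The fibration of $X(h)$ lifts to a Seifert fibration with exceptional fibers of orders $2$ and $q$, say, and $t_0$ lifts to a regular fiber $\tilde t_0$. The covering involution reflects the base sphere in a circle through the images of these three fibers. Over the arc of this circle from $\tilde t_0$ to the fiber of order $2$ lies an invariant M\"obius band, with unknotted core and with boundary $\tilde t_0$. The involution reverses $\tilde t_0$, so it fixes a spanning arc of the band. We may assume that this arc is the lift of $t_1$. Outside a neighborhood of it, $\tilde t_0$ is a row of half twists, which is a trivial tangle.

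This trivial tangle is an orbifold double cover of the tangle formed by $t_0\cup t_2$ outside a neighborhood of $t_1$. The group of the latter is therefore virtually cyclic, and the equivariant loop theorem \cite{MY} gives a disk separating its two strings. Neither string is knotted, because $t_1\cup t_2$ and the lifts of the string $t_0$ are unknotted. So this tangle is trivial too.

We can thus isotope the graph so that $t_1$ is an arch on top and $t_0,t_2$ hang from its ends without maxima. Put $R_2$ at the minimum of $t_0$. Then $t_1$, $R_1$ and $R_3$ contribute one maximum each, and there are no others.

(3) Both $K$ and $J$ have a single maximum. Put one trivial tangle at the maximum of $J$ and the other at its minimum. They contribute two maxima and none, respectively.
\end{proof}

\section{Subgroups generated by meridians}\label{tree}

In this section and the next, $L$ is as in Theorem \ref{toroidal}. We put $\G=\G(L)$ and $G=\pi_1(M)$, a subgroup of index $2$. If the meridians $x,y,z$ generate $\G$, then $xy$ and $yz$ generate $G$. The manifold $M$ is irreducible \cite{KT} and toroidal, so $G$ is torsion-free and contains $\Z^2$. In particular:
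\begin{equation}\label{notfree}
\text{\parbox{0.8\textwidth}{no subgroup of finite index in $\G$ is a free product of virtually cyclic groups.}}
\end{equation}

By the equivariant JSJ theorem \cite{BS87,MS}, $\mathcal O$ can be cut into Seifert fibered \emph{pieces} along incompressible Conway spheres and tori disjoint from $L$. Use as few surfaces as possible. Then no piece is a product, and the fibers of adjacent pieces are never parallel, whichever fibrations are chosen. There are at least two pieces.

Let $T$ be the Bass--Serre tree of this splitting. All the surfaces separate, so $T/\G$ is a finite tree. For a vertex $v$ of $T$ we write $X_v$ for its piece, $\G_v$ for its stabilizer, $H_v=\langle h_v\rangle$ for the fiber subgroup, and $\bar\G_v=\G_v/H_v$ for the base group. The edges at $v$ correspond to the boundary lines of the universal cover of the base. Every involution in $\G_v$ is a meridian of $L\cap X_v$. It fixes an edge only if that edge corresponds to a Conway sphere. If it inverts $H_v$, then it maps to a reflection in $\bar\G_v$, and we call it \emph{horizontal at $v$}.

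Call $v$ and $X_v$ \emph{flat} if the base is Euclidean. A flat piece is a Euclidean twisted $I$-bundle. Thus $v$ has two edges, they are exchanged by $\G_v$, and their common stabilizer $\G_e$ has index $2$ in $\G_v$. Any infinite cyclic subgroup of $\G_e$ that is normal in $\G_v$ lies in the fiber subgroup of some fibration of $X_v$. Two flat vertices are adjacent only if $\mathcal O$ consists of two flat pieces. We record three facts.

\begin{itemize}
\item[(T1)] \emph{If $\G$ is generated by elements that each fix a vertex of a segment $\sigma$, then $\sigma$ maps onto $T/\G$.} Indeed, $\G\sigma$ is an invariant subtree, and the action is minimal.

\item[(T2)] \emph{If $v$ is flat, then every generating set of $\G$ has a member that fixes no vertex outside the orbit of $v$.} Indeed, $\G_v\to\G_v/\G_e=\Z/2$ extends to $\G$ so as to kill the stabilizers of all such vertices.

\item[(T3)] \emph{If two non-flat vertices $v,v'$ are adjacent, or are separated only by one flat vertex, then $H_v\cap H_{v'}=1$.} Otherwise the fibration of $X_v$ would extend over the neighboring piece. In the second case this is because $H_v\cap H_{v'}$ is normal in the stabilizer of the flat vertex.
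\end{itemize}

\begin{lemma}\label{pingpong}
Let $A_1,\dots,A_n$ be nontrivial subgroups of $\G$, each fixing a vertex. Let $T_i$ be the subtree of points fixed by some nontrivial element of $A_i$. Suppose that the $T_i$ are pairwise disjoint, and let $e_{ij}$ be the first edge of the shortest path from $T_i$ to $T_j$. If no nontrivial element of $A_i$ carries $e_{ij}$ to $e_{ik}$ for distinct $i,j,k$, then the $A_i$ generate their free product.
\end{lemma}

For $n=2$ the last hypothesis is empty.

\begin{proof}
Let $a_1\cdots a_m$ be a cyclically reduced word with $m\geq2$ and $a_r\in A_{i_r}$, and put $i_{m+1}=i_1$. Join the trees $S_r=a_1\cdots a_{r-1}T_{i_r}$, $1\le r\le m+1$, consecutively by shortest paths. For $1<r\le m$, the two paths at $S_r$ leave it along the translates by $a_1\cdots a_{r-1}$ of $e_{i_ri_{r-1}}$ and $a_re_{i_ri_{r+1}}$. These edges differ, by hypothesis if $i_{r-1}\ne i_{r+1}$, and otherwise because $a_r$ fixes no edge outside $T_{i_r}$. So the paths link up without backtracking. Hence $S_{m+1}\neq S_1$, and the word is nontrivial.
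\end{proof}

\begin{lemma}\label{short}
Let $x,y$ be distinct meridians fixing a vertex $u$, and put $g=xy$. Suppose that a nontrivial power of $g$ fixes a segment $[u,p]$, $p\neq u$, whose first edge $e$ is not fixed by $x$.
\begin{enumerate}
\item $X_u$ can be fibered so that $H_u$ contains a nontrivial power of $g$. Then $x$ and $y$ are horizontal at $u$.
\item Unless $\mathcal O$ consists of two flat pieces, $[u,p]$ is either an edge or a pair of edges with flat middle vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g^n\ne1$ fix $[u,p]$. Since $x$ inverts $g$, the element $g^n$ fixes the whole segment $[xp,p]$, whose midpoint is $u$. At a non-flat interior vertex $v$ of this segment, $g^n$ preserves two boundary lines of the universal cover of a hyperbolic base. So it has finite order in $\bar\G_v$, and $H_v$ contains a nontrivial power of $g$.

This proves (1) if $u$ is not flat. If $u$ is flat, then $\langle g^n\rangle$ is normal in $\langle\G_e,x\rangle=\G_u$, which again gives (1).

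For (2), fact (T3) shows that $[xp,p]$ has at most one non-flat interior vertex. As $x$ reflects the segment, that vertex can only be $u$. So all interior vertices of $[u,p]$ are flat, and there is at most one.
\end{proof}

\begin{proposition}\label{position}
Suppose that $\mathcal O$ is not the union of a ring tangle and one other piece. Then $\G$ is generated by meridians $x,y,z$ for which one of the following holds.
\begin{itemize}
\item[(I)] The meridian $y$ fixes a segment $[u,u']$ of length $1$ or $2$ that maps isomorphically onto $T/\G$, and $x\in\G_u$, $z\in\G_{u'}$. Moreover $x$ is horizontal at $u$, and if the length is $2$, then $z$ is horizontal at $u'$.

\item[(II)] $\mathcal O$ consists of two non-flat pieces $X_u,X_v$ meeting in a Conway sphere, and $\G$ is generated by $\G_v$ and two meridians horizontal at $u$. There are distinct neighbors $u,u'$ of $v$ and infinite virtually cyclic groups $C\le\G_u$, $C'\le\G_{u'}$ such that $\langle C,C'\rangle$ has finite index in $\G$, $C\cap\G_v\le H_u$ and $C'\cap\G_v\le H_{u'}$.

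\item[(III)] $\mathcal O$ consists of two pieces $X_u,X_v$ meeting in a torus, with $u,v$ adjacent. The meridians $x,y$ are horizontal at $u$, and $z\in\G_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose generating meridians $x,y,z$ that minimize the sum of the distances between their fixed trees $T_x,T_y,T_z$. We claim that two of these trees meet. If not, then by Lemma \ref{pingpong} and \eqref{notfree} we may assume that $x$ exchanges the first edges of the shortest paths from $T_x$ to $T_y$ and to $T_z$. Then $d(T_y,T_z)=d(T_x,T_y)+d(T_x,T_z)$. Replacing $z$ by $xzx$ decreases $d(T_y,T_z)$ and preserves the other two distances, a contradiction.

So we may assume that the infinite dihedral group $D=\langle x,y\rangle$ fixes a vertex. Put $g=xy$. By Lemma \ref{pingpong} and \eqref{notfree}, some nontrivial element of $D$ fixes a vertex of $T_z$.

\smallskip
\emph{Case 1: some involution of $D$ fixes a vertex of $T_z$.}
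After conjugating $z$ by an element of $D$, and possibly exchanging $x$ and $y$, the tree $T_y$ meets both $T_x$ and $T_z$. These two are disjoint, since $\G$ fixes no vertex. The shortest path $[u,u']$ from $T_x$ to $T_z$ lies in $T_y$. By (T1) it maps onto $T/\G$, so all the surfaces are Conway spheres. In particular $\mathcal O$ does not consist of two flat pieces.

The elements $g$ and $g'=yz$ generate $G$ and fix $u$ and $u'$ respectively. By Lemma \ref{pingpong} and \eqref{notfree}, nontrivial powers of $g$ and $g'$ fix a common vertex $p$, which we may take on $[u,u']$. Lemma \ref{short} applies to each of $[u,p]$ and $[u',p]$ that is not a point.

Suppose that $[u,p]$ has a flat middle vertex $v$. Then $u$ and $p$ are non-flat and lie in one orbit. Since $x$ and $y$ fix $u$, fact (T2) puts $u'$ in the orbit of $v$. Thus $u'$ is flat, and $[u',p]$ is an edge by Lemma \ref{short}. So $T/\G$ is a single edge and $X_v$ is a ring tangle, contrary to hypothesis. The same applies to $[u',p]$. Hence both segments have length at most $1$, and by symmetry we may assume $p\neq u$.

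If $u$ and $u'$ lie in different orbits, then (I) holds. Otherwise $v=p$ is the midpoint of $[u,u']$, there are two pieces, and neither is flat. We have $u'=\gamma u$ for some $\gamma\in\G_v$, so $\G$ is generated by $\G_v$, $x$ and $\gamma^{-1}z\gamma$. Put $C=\langle g\rangle$ and $C'=\langle g'\rangle$. An element of $\langle g\rangle\cap\G_v$ has a power in $H_u$, and it lies in the translation lattice of the edge group, in which $H_u$ is a direct factor. So it lies in $H_u$. The same holds for $C'$, and we have (II).

\smallskip
\emph{Case 2: no involution of $D$ fixes a vertex of $T_z$.}
Let $[u,v]$ be the shortest path from $T_x\cap T_y$ to $T_z$. A nontrivial power of $g$ fixes it, and one of $x,y$ moves its first edge. So Lemma \ref{short} applies, and $x,y$ are horizontal at $u$.

We claim that $[u,v]$ is an edge. If $\mathcal O$ does not consist of two flat pieces, the only alternative is a flat middle vertex, and (T2) rules this out. If it does, the two pieces meet in a torus by hypothesis. Then $T$ is a line on which $x,y$ act as the reflection in $u$ and $z$ as the reflection in $v$. So $[u,v]$ maps isomorphically onto the edge $T/\G$.

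By (T1) there are two pieces. If they meet in a torus, we have (III). Otherwise neither is flat, and we put $u'=zu$, $C=D$ and $C'=zDz$. The group $\langle C,C'\rangle$ has index at most $2$ in $\G$. Moreover $D\cap\G_v$ contains no involution, so it equals $\langle g\rangle\cap\G_v$ and lies in $H_u$ as in Case 1. Conjugating by $z$ gives $C'\cap\G_v\le H_{u'}$. This is (II).
\end{proof}

We will also use a consequence of the normal form theorem.

\begin{lemma}\label{amalgam}
If $\G_1*_{\G_0}\G_2$ is generated by subgroups $A_i\le\G_i$, $i=1,2$, with $A_1\cap\G_0=A_2\cap\G_0$, then $A_i=\G_i$.
\end{lemma}

\begin{proof}
An element outside $A_1\cup A_2$ is an alternating product of at least two elements of $A_1\setminus\G_0$ and $A_2\setminus\G_0$. So it lies in neither $\G_i$.
\end{proof}

In particular, if $\G_2$ and a set $S\subset\G_1$ generate the amalgam, then $\G_1=\langle\G_0,S\rangle$.

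\section{Proof of Theorem \ref{toroidal}}\label{cases}

Suppose that a piece $X_u$ is a tangle, fibered with two corners and no cone point. Let $Y$ be the rest of $\mathcal O$. We call $X_u$ \emph{removable} if the group of the link $Y(h_u)$ is generated by two meridians.

A ring tangle with its second fibration is always removable. Indeed, $Y(h_u)$ is then $L$ with the ring deleted. By homology, one of the three generators is a meridian of the ring, and it dies when the ring is deleted.

\begin{lemma}\label{removable}
Suppose that $\mathcal O$ consists of a removable piece and one other piece, or of three pieces of which two are removable. Then $b(L)\le3$.
\end{lemma}

\begin{proof}
First let $\mathcal O=X_u\cup X_v\cup X_{u'}$ with $X_u$ and $X_{u'}$ removable. The group of $X_v(h_u)\cup X_{u'}$ contains no $\Z^2$, so the fibered tangle $X_v(h_u)$ has compressible boundary. As $X_v$ is not a product, (M1) and (M3) show that it has no cone point and exactly one corner, and that $\Delta(h_u,h_v)=1$. Likewise $\Delta(h_{u'},h_v)=1$. Absorbing twists into the rational tangles, we get
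\[
L=N(R_1*R_2+R+R_3*R_4),
\]
where $R$ has a non-integral slope $\beta/\alpha$. The link $X_v(h_u)\cup X_{u'}$ is $N(R+R_3*R_4)$. The fibration of $X_{u'}$ extends over it, and $R$ gives a third corner, of order $|\beta|$, unless $|\beta|=1$. By (M2) and Lemma \ref{coxeter}\,(1) there is no third corner. So Lemma \ref{bridges}\,(1) applies.

Now let $\mathcal O=X_u\cup X_v$ with $X_u$ removable. If $X_v$ is a ring tangle, give it its second fibration. Suppose that $X_v$ has no cone point. It has at least two corners, and $X_v(h_u)$ has at most two by Lemma \ref{coxeter}\,(1). So $X_v$ has exactly two and $\Delta(h_u,h_v)=1$, and Lemma \ref{bridges}\,(1) applies.

If $X_v$ has a cone point, cut off the corresponding ring tangle and give it its second fibration. It is removable, the rest of $X_v$ is not a product, and adjacent fibers are not parallel. This is all that the first paragraph used.
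\end{proof}

Lemma \ref{removable} settles the case excluded from Proposition \ref{position}. We now treat (I), (II) and (III). In each case $e$ denotes the edge at $u$ that points towards $u'$ or $v$.

\subsection{One meridian crosses every Conway sphere}\label{caseI}

Assume (I). By Lemma \ref{removable} and symmetry, it suffices to show that $X_u$ is removable. Write $\G=\G_u*_{\G_e}\G_Y$, where $Y$ is the rest of $\mathcal O$. Then $y\in\G_e$ and $z\in\G_Y$, so $\G_u=\langle\G_e,x\rangle$ by Lemma \ref{amalgam}. Thus $\bar\G_u$ is generated by three reflections. By (M1), (M2) and Lemma \ref{coxeter}\,(1), $X_u$ has no cone point and exactly two corners. So $\bar\G_u=\langle s_0,s_1,s_2\rangle$ and $\G_e/H_u=\langle s_0,s_2\rangle$.

Put
\[
U=\langle y,z,h_u\rangle\le\G_Y,\qquad E=U\cap\G_e,\qquad A=\langle x,E\rangle\le\G_u .
\]
We claim that $A\cap\G_e=E$. The group $E$ contains $H_u$ and $y$. So $E/H_u$ is generated by the image of $y$ and $(s_0s_2)^j$ for some $j\ge0$. If $j=1$, then $E=\G_e$ and the claim is clear. Otherwise, adding the relation $(s_0s_2)^j=1$ to $\bar\G_u$ gives a Coxeter group $W$ of rank $3$. The image of $A$ in $W$ is $\langle x,y\rangle$, and $E$ is the full preimage in $\G_e$ of $\langle y\rangle\le W$. So the claim follows from Lemma \ref{coxeter}\,(2).

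As $A$ and $U$ generate $\G$, Lemma \ref{amalgam} gives $U=\G_Y$. Hence $y$ and $z$ generate the group of $Y(h_u)$, and $X_u$ is removable.

\subsection{Two non-flat pieces meet in a Conway sphere}\label{caseII}

Assume (II), and put $\Delta=\Delta(h_u,h_v)$.

\smallskip\noindent
\textbf{Claim.} \emph{We have $\Delta=1$, and $X_v$ has no cone point and exactly two corners, one of order $2$.}

\smallskip
Let $F$ be the base of the 2-fold branched cover of $X_v$. It is hyperbolic, with one boundary circle and no mirrors. If $X_v$ has a cone point, $F$ is non-orientable. Otherwise $F$ is a disk with one cone point for each corner of $X_v$.

Lift a spine of $F$ to the universal cover $\tilde F$ and erase the vertices of valence two. This gives a planar tree $\Sigma$. Each boundary line of $\tilde F$ is parallel to a line in $\Sigma$, which we call a \emph{face}. The faces correspond to the components of $T\setminus\{v\}$. Two faces share at most one edge, because all valences are at least $3$.

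The boundary class of $F$ translates its face by $n$ edges, where $n$ is the number of $\pi_1(F)$-orbits of pairs consisting of an edge of $\Sigma$ and one of its two sides. If $n=1$, then $\Sigma/\pi_1(F)$ is half an edge, and $F$ is a disk with two cone points, one of order $2$. So if the Claim fails, then $n\Delta\ge2$. We assume this and derive a contradiction.

Let $\lambda,\lambda'$ be the faces corresponding to $u,u'$. They are translated by $h_u$ and $h_{u'}$ respectively, each by $n\Delta$ edges. Let $I$ be $\lambda\cap\lambda'$ if this is nonempty, and the shortest path from $\lambda$ to $\lambda'$ otherwise. Let $P$ be the set of ends of $\Sigma$ whose rays from $I$ leave $I$ along $\lambda$, and define $P'$ in the same way with $\lambda'$. These sets are disjoint. Every end outside $P$ projects to $I\cap\lambda$, which has length at most $1$. So each nontrivial element of $H_u$ maps $P'$ into $P$.

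Let $\Omega$ be the union of the components of $T\setminus\{v\}$ whose faces have both ends in $P$, and define $\Omega'$ in the same way with $P'$. These sets are disjoint, and $u\in\Omega$, $u'\in\Omega'$. Let $1\neq c\in C$. If $c$ fixes $v$, then $c\in H_u$, so $c\Omega'\subset\Omega$. If not, $c\Omega'$ lies in the component of $T\setminus\{v\}$ containing $u$, so again $c\Omega'\subset\Omega$. Likewise $c'\Omega\subset\Omega'$ for $1\ne c'\in C'$. By the ping-pong lemma $\langle C,C'\rangle=C*C'$, which contradicts \eqref{notfree}. The Claim is proved.

\smallskip
By Lemma \ref{amalgam}, $\bar\G_u$ is generated by $\G_e/H_u$ and two further reflections, hence by four reflections. So $X_u$ has no cone point and has two or three corners. If it has two, Lemma \ref{bridges}\,(1) applies. Suppose that it has three, so that $\bar\G_u=\langle s_0,s_1,s_2,s_3\rangle$. By Lemma \ref{bridges}\,(2) it suffices to show that $X_v(h_u)$ is the unknot.

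This link is made of two rational tangles. If it is not the unknot, it is a 2-bridge link. Its group then maps onto a dihedral group of order $2\ell$, for some prime $\ell$, with meridians going to reflections. We combine the resulting map on $\G_v$ with a quotient of $\bar\G_u$, according to the images of $s_0,s_3\in\G_e/H_u$ in the dihedral group.
\begin{itemize}
\item If the images differ, add the relation $(s_0s_3)^\ell=1$ to $\bar\G_u$.
\item If they agree, add the relation $s_0=s_3$ and a new generator $t$ with $t^2=(s_0t)^\ell=1$.
\end{itemize}
Either way $\G=\G_u*_{\G_e}\G_v$ maps onto a Coxeter group of rank $4$, with meridians going to reflections. This contradicts Lemma \ref{coxeter}\,(1).

\subsection{Two pieces meet in a torus}\label{caseIII}

Assume (III). By Lemma \ref{amalgam}, $\bar\G_u$ is generated by the class $\delta$ of the boundary circle and two reflections. Killing all reflections leaves a cyclic group. This is the group of the underlying surface of the base, with its cone points. That surface has at least two boundary circles, one ordinary and one mirror. So it is an annulus without cone points. Killing $\delta$ instead leaves the group of a closed polygon generated by two reflections, so there are at most two corners.

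Hence the underlying space of $X_u$ is a solid torus with meridian $h_u$, and two meridian disks cut $X_u$ into two trivial tangles. Let $J$ be the core of this solid torus, and let $K=L\cap X_v$. Since $z\in\G_v$, the link $K$ is nonempty.

Let $\phi\colon\G_u\to\Z$ be the map to the fundamental group of the solid torus. It kills $x$ and $y$, and its kernel on $\G_e$ is $H_u$. Put
\[
U=\langle z,h_u\rangle\le\G_v,\qquad E=U\cap\G_e,\qquad A=\langle x,y,E\rangle\le\G_u .
\]
Then $\phi(A)=\phi(E)$ and $H_u\le E$, so $A\cap\G_e=E$. Lemma \ref{amalgam} gives $U=\G_v$. Therefore $\G(K\cup J)$, the quotient of $\G_v$ by the relation $h_u^2=1$, is generated by two meridians. By (A), $K\cup J$ is a 2-bridge link, and Lemma \ref{bridges}\,(3) applies.

This finishes the proof of Theorem \ref{toroidal}.\qed

\section{Proof of Theorem \ref{main}}\label{final}

Since $b(L)\ge w(L)=3$, we have to show that $b(L)\le3$.

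Suppose first that $L=L_1\,\#\,L_2$ with both summands different from the unknot. This covers split links, because $L$ is not the 2-component unlink. The 2-generated group $\pi_1(M)$ is the free product of the groups of the 2-fold branched covers of $L_1$ and $L_2$. These groups are nontrivial by (A), and hence cyclic by Grushko's theorem. The covering involution acts as $-1$ on first homology, so each $\G(L_i)$ is generated by two involutions. By (A), $b(L)\le b(L_1)+b(L_2)-1\le3$.

Now let $L$ be prime and non-split. If $M$ is not Seifert fibered, Theorem \ref{toroidal} applies. If it is, then by (B) and (C) we may assume that $L$ is a union of fibers of a Seifert fibration of $S^3$. Thus $L$ consists of a torus link $L_0$ of type $(p,q)$, $1\le p\le q$, together with $\varepsilon\le2$ of the two core circles. The link $L_0$ is a closed $p$-braid. One core is a further string of this braid and the other is its axis, so each adds at most one maximum. On the other hand, deleting a component lowers $w$ by at least one. By (C),
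\[
b(L)\le p+\varepsilon=w(L_0)+\varepsilon\le w(L)=3 .
\]
This proves Theorem \ref{main}.\qed

\end{document}
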